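\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tmin}{t^{\min}}
\newcommand{\proc}[2]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}\textbf{#1}
\begin{enumerate}[label=\textbf{Step~\arabic*.},leftmargin=*,itemsep=0.2em]#2\end{enumerate}
\end{minipage}}\end{center}}

\title{Stable, Fair, and Ordinally Efficient Random Matchings\\ with Two-Sided Indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lotteries over matchings when agents on both sides of a market may be indifferent.
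The known rules that treat tied agents fairly on both sides give up efficiency.
We prove that every market has a random matching that is at once ex ante stable, ordinally fair for both sides, free of justified envy, and ordinally efficient, and we compute a worker-optimal one exactly in polynomial time.
Deferred acceptance and probabilistic serial are special cases.
Adapting a method of Kawase and Sato, we identify the stable and ordinally fair random matchings with the equilibria of a tiered auxiliary market with transfers.
We also settle the corresponding question for cardinal utilities, where Tr\"obst and Vazirani showed that justified envy-freeness is compatible with weak Pareto optimality.
It is compatible with full Pareto optimality when every agent has two utility values, but not in general: with $n$ agents per side, the best envy factor that can be guaranteed is $\Theta(\sqrt n)$.
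\end{abstract}

\section{Introduction}\label{sec:intro}

When a firm cannot distinguish between two applicants, a clearinghouse usually decides between them by lottery.
The common practice is to draw a tie-breaking order and then apply deferred acceptance~\cite{APR}.
Every realized matching is then weakly stable, but the assignment probabilities can be unstable, unfair, and inefficient~\cite{KU,Han}.
This has motivated rules that construct the probabilities directly.
A small market shows why the task is harder when both sides have ties.

Take workers $a,b,c$ and firms $A,B,C$, each firm with one position.
Every agent has one favorite and is indifferent between the other two partners.
The favorites of $a,b,c$ are $A,A,B$, and those of $A,B,C$ are $c,a,c$.
No two agents are each other's favorites, so stability imposes no restriction.
With rows $a,b,c$ and columns $A,B,C$, compare
\[
x^1=\begin{pmatrix}1/3&1/3&1/3\\1/3&1/3&1/3\\1/3&1/3&1/3\end{pmatrix},\quad
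x^2=\begin{pmatrix}1/2&0&1/2\\1/2&0&1/2\\0&1&0\end{pmatrix},\quad
x^3=\begin{pmatrix}1/3&2/3&0\\1/3&0&2/3\\1/3&1/3&1/3\end{pmatrix}.
\]
The uniform lottery $x^1$ discriminates against nobody.
It is inefficient, however, because $x^3$ doubles $B$'s chance of its favorite and harms no one.

One may instead use a rule that is fair and efficient for one side.
Probabilistic serial~\cite{BM01,KS06} for the workers gives $x^2$.
Now $B$ never hires $a$, although $a$ goes half of the time to $C$, which she likes no better.
Thus, $B$ has justified envy toward $C$.
The lottery $x^3$ avoids both defects, but its entries solve a circular problem.
The part of $A$ that $a$ and $b$ can share depends on $A$'s share of $c$.
That share depends on $c$'s share of $B$, which depends on $B$'s share of $a$, which depends on $a$'s share of $A$.

Han~\cite{Han} reconciles stability with fairness in the sense of probabilistic serial when workers have strict preferences.
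For ties on both sides, Cookson and Shah~\cite{CS} and Imamura and Kawase~\cite{IK} obtain stability and fairness, but under axioms that conflict with efficiency.
Without requiring stability, Tr\"obst and Vazirani~\cite{TV} show that envy-freeness and Pareto optimality are incompatible even for utilities in $\{0,1\}$.
They introduce justified envy-freeness and attain it together with \emph{weak} Pareto optimality, which only rules out making every agent strictly better off.
These works leave open whether a two-sided market always has a lottery that is efficient and free of justified envy, and whether such a lottery can be stable.

\subsection{Our results}

We answer these questions for ordinal preferences and for cardinal utilities.
Following Han, we call a random matching \emph{ex ante fair} if it is ex ante stable and ordinally fair, and we impose ordinal fairness on both sides.
Our main result is that ex ante fair random matchings exist for arbitrary weak orders, that all of them are ordinally efficient and free of justified envy, and that a worker-optimal one can be computed exactly in polynomial time (Theorem~\ref{thm:main}).
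Their welfare profiles form a distributive lattice (Corollary~\ref{cor:lattice}).
We know of no earlier exact polynomial-time algorithm even for Han's case of strict worker preferences.

The proof passes through an auxiliary market with transfers.
Each agent is split into shares with different budgets, and a share cares first about its partner's tier and only then about money.
The equilibrium allocations of this market are precisely the ex ante fair random matchings, and the transfers certify efficiency (Theorem~\ref{thm:aux}).
An ascending auction finds an approximate equilibrium on any grid of transfers.
Repeatedly bisecting the grid cells that the auction uses leads to an exact one.

Under cardinal utilities, our random matching is justified envy-free, and it is Pareto optimal if each agent has at most two utility values (Corollary~\ref{cor:two}).
This restriction cannot be dropped.
There are markets, in which only two agents have a third value, where every Pareto-optimal lottery has justified envy by a factor $\Omega(\sqrt n)$.
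Conversely, the factor $1+\sqrt{2n}$ is always attainable (Theorem~\ref{thm:cardinal}).
For comparison, the Nash bargaining solution can have factor $\Theta(n)$~\cite{TV}.

\subsection{Related work}

Our method comes from Kawase and Sato~\cite{KaSa}, who extend the tiered-slope market of Domani\c{c}, Lam, and Plaxton~\cite{DLP}.
They embed an ordinal market in a market where money matters to a worker only within a tier, read stability and efficiency off its equilibria, and compare equilibria by splicing them.
Their aim is a deterministic strategy-proof mechanism, and fixed weights decide among tied workers.
We make both sides tiered and replace each weight by a uniform distribution of budgets.
Splitting agents into shares is Han's division method~\cite{Han}, and matching with bounded side payments appears in Fujishige and Tamura~\cite{FT}.

Kesten and \"Unver~\cite{KU} introduce ex ante stability.
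Their fairness axiom compares tied agents' probabilities of a single partner, and it is this axiom that \cite{CS,IK} extend to two-sided ties.
With two workers and two firms, where one worker has a favorite and everyone else is indifferent, the extended axioms force the uniform lottery, which is inefficient.
Ordinal fairness, due to Hashimoto et al.~\cite{HHKKU}, compares cumulative probabilities instead.
Han~\cite{Han} combines it with stability, proves a lattice theorem, and shows that his agent-optimal rule includes deferred acceptance and probabilistic serial.
Our rule is his when workers have strict preferences.

Fair and efficient lotteries are also known when one side is completely indifferent~\cite{HZ,BM01,KS06} and when preferences are dichotomous and symmetric~\cite{BM04}.
He et al.~\cite{HMPY} add priorities to pseudo-markets, with fairness required for one side.
Igarashi et al.~\cite{Iga} study deterministic matchings, where fairness among firms holds up to one worker.

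\section{Model}\label{sec:model}

\subsection{Random matchings}

A market has finite disjoint sets $I$ of workers and $J$ of firms.
Each agent $v$ has a weak order $\succsim_v$ on the opposite side and a positive integer quota $q_v$.
We assume $\sum_{i\in I}q_i=\sum_{j\in J}q_j$ and put $Q=\max_vq_v$.
A \emph{random matching} is a matrix $x\in\mathbb{R}_+^{I\times J}$ whose row and column sums are the quotas.
By the Birkhoff--von Neumann theorem, it is the mean of a lottery over integral such matrices, which are many-to-one matchings if all workers have quota one.
We write $x_{vw}=x_{wv}$.
For $v$ and $w$ on opposite sides, let
\[
F^x_v(w)=\frac1{q_v}\sum_{w'\succsim_vw}x_{vw'},
\]
and omit $x$ when it is clear.
Below, $v$ and $v'$ are on one side, which may be either, and $w$ is on the other.
A random matching $x$ is
\begin{itemize}[itemsep=0.2em]
\item \emph{ex ante stable} if no pair $(i,j)$ has both $F_i(j)<1$ and $F_j(i)<1$,
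\item \emph{ordinally fair} if $v\sim_wv'$ and $x_{v'w}>0$ imply $F_v(w)\ge F_{v'}(w)$,
\item \emph{ex ante fair} if it is ex ante stable and ordinally fair,
\item \emph{ordinally efficient} if every random matching $y$ with $F^y\ge F^x$ has $F^y=F^x$, and
\item \emph{free of justified envy} if, for all $v,v',w$,
\begin{equation}\label{eq:sdjef}
F_v(w)\ge\frac1{q_{v'}}\sum_{w':\,w'\succsim_vw,\ v\succsim_{w'}v'}x_{v'w'}.
\end{equation}
\end{itemize}
In \eqref{eq:sdjef}, agent $v$ compares her assignment, by stochastic dominance, with those partners of $v'$ who like $v$ at least as much as $v'$.
An ex ante fair $x$ is \emph{worker-optimal} if $F_i^x\ge F_i^y$ for every worker $i$ and every ex ante fair $y$.

\subsection{Outside options}

The model covers unbalanced markets and unacceptable partners.
Add a dummy firm of quota $1+\sum_{i\in I}q_i$ and a dummy worker of quota $1+\sum_{j\in J}q_j$, both completely indifferent.
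Let every real agent rank the opposite dummy where she ranks being unmatched.
The two dummies always share a positive entry.
Ordinal fairness therefore gives $F_v(w)=1$ for each real agent $v$ and the opposite dummy $w$, so nobody receives an unacceptable partner.

\section{Ex Ante Fair Random Matchings}\label{sec:main}

Our main result requires no assumption on the pattern of ties.

\begin{theorem}\label{thm:main}
Every market has a worker-optimal ex ante fair random matching, and one can be computed exactly in time polynomial in $|I|$, $|J|$, and $\log Q$.
Every ex ante fair random matching is ordinally efficient and free of justified envy.
\end{theorem}

Section~\ref{sec:aux} characterizes ex ante fairness by equilibrium conditions and deduces efficiency.
Section~\ref{sec:alg} shows that equilibria exist and computes one with the least transfers.
The claim about envy does not need the auxiliary market, and we prove it first.

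\begin{proposition}\label{prop:jef}
Every ex ante fair random matching is free of justified envy.
\end{proposition}
\begin{proof}
Fix $v,v',w$, and assume that the sum in \eqref{eq:sdjef} has a positive term.
Among the partners with positive terms, let $w^*$ be worst for $v'$.
The right side of \eqref{eq:sdjef} is then at most $F_{v'}(w^*)$.
If $v\sim_{w^*}v'$, ordinal fairness gives $F_{v'}(w^*)\le F_v(w^*)$.
If $v\succ_{w^*}v'$, then $F_{w^*}(v)<1$, and stability gives $F_v(w^*)=1$.
In both cases, $F_{v'}(w^*)\le F_v(w^*)\le F_v(w)$.
\end{proof}

\section{Equilibria of the Auxiliary Market}\label{sec:aux}

This section defines the auxiliary market, relates it to the original preferences, and compares its equilibria.

\subsection{A tiered market with budgets}

Number the indifference classes, or \emph{tiers}, of each agent $v$ from best to worst, and denote the $k$th by $(v,k)$.
Let $\cT$ be the set of all tiers and $m=|\cT|$.
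For $\alpha=(v,k)$, write $\alpha^-=(v,k-1)$, and let $F_\alpha$ be the common value of $F_v(w)$ over the partners $w$ in $\alpha$.
A pair $e=(i,j)$ belongs to a tier $\alpha(e)$ of $i$ and a tier $\beta(e)$ of $j$.
Let $x(\alpha)$ be the sum of $x_e$ over the pairs that belong to $\alpha$.

Each tier $\alpha$ carries a \emph{transfer} $t_\alpha\in[-1,1]$, measured from worker to firm.
The \emph{payment} of its owner is $p_\alpha=t_\alpha$ for a worker and $p_\alpha=-t_\alpha$ for a firm.
Put $p_{(v,0)}=1$ and $p^+=\max\{p,0\}$.
Think of $v$ as a mass $q_v$ of shares whose budgets are uniform on $(0,1)$, each of which takes the best tier it can afford.
When payments decrease down the list, the mass that takes tier $\alpha$ is $q_v(p_{\alpha^-}^+-p_\alpha^+)$.
Accordingly, a pair $(x,t)\in\mathbb{R}_+^{I\times J}\times[-1,1]^{\cT}$ is an \emph{equilibrium} if
\begin{align}
&t_{\alpha(e)}\le t_{\beta(e)}\quad\text{for every pair $e$, with equality if $x_e>0$},\label{eq:E1}\\
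&x(\alpha)=q_v(p_{\alpha^-}^+-p_\alpha^+)\quad\text{for every agent $v$ and every tier $\alpha$ of $v$}.\label{eq:E2}
\end{align}
Condition~\eqref{eq:E1} says that, within a tier, an agent trades only on the best available terms.
Equivalently, the two payments of a pair sum to at most zero, and to zero if the pair trades.
Summing \eqref{eq:E2} down an agent's list shows that it is equivalent to
\begin{equation}\label{eq:F}
F_\alpha=1-p_\alpha^+\qquad\text{for every }\alpha\in\cT,
\end{equation}
where $F$ is defined by the same formula for any nonnegative matrix $x$.

\begin{theorem}\label{thm:aux}
A matrix $x$ forms an equilibrium with some $t$ if and only if it is an ex ante fair random matching.
Every such $x$ is ordinally efficient.
\end{theorem}

\begin{example}
Consider $x^3$ from the Introduction.
Firm $B$ pays $1/3$ in its first tier, and every other agent pays $2/3$ in hers.
The second-tier payments of $a,b,c$ are $-1/3,0,-2/3$, and those of $A,B,C$ are $-2/3,-2/3,0$.
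The payments have a negative sum on the unused pairs $(a,C)$ and $(b,B)$ and sum to zero on all others.
Since \eqref{eq:F} also holds, $x^3$ is ex ante fair.
\end{example}

\subsection{Proof of Theorem~\ref{thm:aux}}

For a random matching $x$, let $K_v$ be the largest $k$ with $x((v,k))>0$.

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
\textbf{Equilibria are ex ante fair.}
Let $(x,t)$ be an equilibrium.
If $F_i(j)<1$ and $F_j(i)<1$, then both payments of $(i,j)$ are positive by \eqref{eq:F}, contrary to \eqref{eq:E1}.
By \eqref{eq:F}, no agent exceeds her quota.
If one fell short, then some worker and some firm would both fall short, because the quotas are balanced, and they would form a pair of the kind just excluded.
Thus, $x$ is an ex ante stable random matching.

Suppose that $v$ and $v'$ lie in the same tier $\alpha$ of $w$ and that $x_{v'w}>0$.
By \eqref{eq:E1}, the payment of $v'$ in her tier containing $w$ equals $-p_\alpha$, while that of $v$ is at most $-p_\alpha$.
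Hence, $F_v(w)\ge F_{v'}(w)$ by \eqref{eq:F}.

\medskip\noindent\textbf{The converse.}
Let $x$ be ex ante fair, and define
\[
p_{(v,k)}=\begin{cases}
1-F_{(v,k)}&\text{if }k<K_v,\\
-\max\{1-F_w(v): w\text{ lies in }(v,K_v)\}&\text{if }k=K_v,\\
-1&\text{if }k>K_v.
\end{cases}
\]
Then, \eqref{eq:F} holds.
To check \eqref{eq:E1}, take $v$ and $w$ on opposite sides.
If either lies below the other's last used tier, then $x_{vw}=0$ and one of the two payments is $-1$, so their sum is nonpositive.
Otherwise, stability allows us to assume that $w$ lies in $(v,K_v)$.
If $v$ lies in $(w,k)$, then
\[
p_{(w,k)}\le1-F_w(v)\le-p_{(v,K_v)}.
\]
Now let $x_{vw}>0$.
Ordinal fairness makes the second inequality tight.
The first is tight if $k<K_w$.
If $k=K_w$, then $F_w(v)=1$ gives $p_{(v,K_v)}=0$, and $p_{(w,K_w)}=0$ follows symmetrically.

\medskip\noindent\textbf{Ordinal efficiency.}
Let $(x,t)$ be an equilibrium, and let $y$ be a random matching with $F^y\ge F^x$.
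Put $\Delta_\alpha=q_v(F_\alpha^y-F_\alpha^x)\ge0$ for each tier $\alpha$ of each agent $v$, so that $\Delta_{(v,k)}=0$ for $k\ge K_v$.
By \eqref{eq:E1} and summation by parts,
\[
0\ge\sum_e(y_e-x_e)(p_{\alpha(e)}+p_{\beta(e)})
=\sum_v\sum_{1\le k<K_v}\bigl(p_{(v,k)}-p_{(v,k+1)}\bigr)\Delta_{(v,k)}.
\]
For $k<K_v$, we have $F^x_{(v,k)}<1$, and \eqref{eq:F} yields
$p_{(v,k)}-p_{(v,k+1)}\ge F^x_{(v,k+1)}-F^x_{(v,k)}\ge0$.
Hence, $\Delta_{(v,k)}=0$ whenever $x$ uses tier $(v,k+1)$.
Given any $k<K_v$, take the least $l\ge k$ such that $x$ uses $(v,l+1)$.
Then, $F^y_{(v,k)}\le F^y_{(v,l)}=F^x_{(v,l)}=F^x_{(v,k)}$.
It follows that $F^y=F^x$.
\end{proof}

\subsection{Comparing equilibria}

We now rewrite \eqref{eq:E2} as flow conservation.
For a tier $\alpha$ of $v$, let $h_\alpha(t)=q_v\max\{t_\alpha,0\}$ if $v$ is a worker and $h_\alpha(t)=q_v\min\{t_\alpha,0\}$ if $v$ is a firm.
Put $h_{(v,0)}=q_v$ for a worker and $h_{(v,0)}=-q_v$ for a firm.
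Each $h_\alpha$ is a nondecreasing $Q$-Lipschitz function of $t_\alpha$ alone.
Define the \emph{excess}
\[
z_\alpha(x,t)=\begin{cases}
h_{\alpha^-}(t)-h_\alpha(t)-x(\alpha)&\text{for a worker's tier},\\
h_{\alpha^-}(t)-h_\alpha(t)+x(\alpha)&\text{for a firm's tier}.
\end{cases}
\]
Then, \eqref{eq:E2} reads $z(x,t)=0$.
For $\gamma\in[0,1]$, a \emph{$\gamma$-equilibrium} is a pair $(x,t)\in\mathbb{R}_+^{I\times J}\times[-1,1]^{\cT}$ that satisfies \eqref{eq:E1} and
\begin{equation}\label{eq:leak}
z_\alpha(x,t)=\gamma(1+t_\alpha)\qquad\text{for every }\alpha\in\cT.
\end{equation}
A small positive $\gamma$ will steer our algorithm toward the least equilibrium transfers.

All our comparisons rest on one identity.
For $S\subseteq\cT$, let $\delta^+(S)$ be the set of pairs $e$ with $\alpha(e)\in S$ and $\beta(e)\notin S$, and let $\delta^-(S)$ be the set of those with $\alpha(e)\notin S$ and $\beta(e)\in S$.
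A \emph{run} of $S$ is a maximal sequence $(v,k),\dots,(v,l)$ of consecutive tiers in $S$.
Given $(x,t)$ and $(x',t')$, put $H_\alpha=h_\alpha(t)-h_\alpha(t')$, so that $H_{(v,0)}=0$.
Telescoping along the runs gives
\begin{multline}\label{eq:cut}
\sum_{\alpha\in S}\bigl(z_\alpha(x,t)-z_\alpha(x',t')\bigr)
=\sum_{\text{runs}}\bigl(H_{(v,k-1)}-H_{(v,l)}\bigr)\\
+\sum_{e\in\delta^+(S)}(x'_e-x_e)+\sum_{e\in\delta^-(S)}(x_e-x'_e).
\end{multline}
If $S=\{\alpha:t_\alpha-t'_\alpha>\tau\}$ for some $\tau\ge0$, then every run satisfies
\begin{equation}\label{eq:run}
H_{(v,k-1)}\le Q\tau\qquad\text{and}\qquad H_{(v,l)}\ge0.
\end{equation}

The next lemma plays the role of the splicing lemma of \cite{KaSa}.
The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{lemma}\label{lem:splice}
Let $(x,t)$ be a $\gamma$-equilibrium and $(x',t')$ an equilibrium.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
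\item If $\gamma>0$, then $t\le t'$.
\item If $\gamma=0$, then $t\vee t'$ and $t\wedge t'$ are equilibrium transfer vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\{\alpha:t_\alpha>t'_\alpha\}$.
For $e\in\delta^+(S)$, we have $t'_{\alpha(e)}<t_{\alpha(e)}\le t_{\beta(e)}\le t'_{\beta(e)}$, so $x'_e=0$.
For $e\in\delta^-(S)$, we have $t_{\alpha(e)}\le t'_{\alpha(e)}\le t'_{\beta(e)}<t_{\beta(e)}$, so $x_e=0$.
With \eqref{eq:run} for $\tau=0$, every term on the right of \eqref{eq:cut} is nonpositive.
The left side is $\gamma\sum_{\alpha\in S}(1+t_\alpha)$, and $t_\alpha>-1$ on $S$.
Thus, $\gamma>0$ forces $S=\emptyset$.

If $\gamma=0$, all terms vanish.
Both $x$ and $x'$ are then zero on $\delta^+(S)\cup\delta^-(S)$, and $H_{(v,k-1)}=H_{(v,l)}=0$ for every run.
Let $y$ agree with $x$ on the pairs with both tiers in $S$ and with $x'$ on all other pairs.
The excess of $(y,t\vee t')$ equals that of $(x,t)$ on $S$ and that of $(x',t')$ outside $S$, so it is zero.
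Taking maxima preserves the inequalities in \eqref{eq:E1}.
The equalities also hold, since a pair used by $y$ has both tiers in $S$ or neither.
Exchanging $x$ and $x'$ in the definition of $y$ handles $t\wedge t'$.
\end{proof}

\section{Computing the Least Equilibrium}\label{sec:alg}

This section completes the proof of Theorem~\ref{thm:main}.
We first solve a relaxation in which transfers are compared only up to the cells of a grid.
We then bound its error in terms of the cells near an exact solution, and finally refine the grid adaptively.

\subsection{An ascending auction on a grid}

A \emph{grid} is a finite set $G\subseteq[-1,1]$ that contains $-1$, $0$, and $1$.
Its \emph{cells} $C_1,\dots,C_N$ are the closed intervals between consecutive points, from left to right.
A \emph{$(G,\gamma)$-equilibrium} is a triple $(x,t,\ell)$ with $x\ge0$, labels $\ell_\alpha\in\{1,\dots,N\}$, and $t_\alpha\in C_{\ell_\alpha}$, such that \eqref{eq:leak} holds and
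\begin{equation}\label{eq:labels}
\ell_{\alpha(e)}\le\ell_{\beta(e)}\quad\text{for every pair $e$, with equality if $x_e>0$}.
\end{equation}

Call $\sigma_\alpha=z_\alpha(x,t)-\gamma(1+t_\alpha)$ the \emph{surplus} of $\alpha$.
Let $P(\ell)$ be the set of all $(x,t)$ such that $x\ge0$, $\sigma\ge0$, $t_\alpha\in C_{\ell_\alpha}$ for every $\alpha$, and $x_e=0$ whenever $\ell_{\alpha(e)}\ne\ell_{\beta(e)}$.
This set is a polytope, because each $h_\alpha$ is linear on each cell and $\sigma\ge0$ implies $x_e\le Q$.
The following procedure is in the spirit of ascending auctions~\cite{DGS} and push--relabel algorithms~\cite{GT}.

\proc{Grid Auction}{
\item Set $\ell_\alpha=1$ for every tier $\alpha$.
\item Find $(x,t)\in P(\ell)$ maximizing $\sum_\alpha t_\alpha$. If $\sigma=0$, return $(x,t,\ell)$.
\item For each pair $e$, draw an arc $\alpha(e)\to\beta(e)$ if the two labels are equal, and an arc $\beta(e)\to\alpha(e)$ if $x_e>0$.
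Choose a tier with positive surplus, and let $R$ be the set of tiers reachable from it.
Increase every label in $R$ by one and go to Step~2.}

\begin{lemma}\label{lem:auction}
The grid auction returns a $(G,\gamma)$-equilibrium after solving at most $mN$ linear programs.
\end{lemma}
\begin{proof}
We show that the labels stay at most $N$, that $P(\ell)\ne\emptyset$, and that $\ell_{\alpha(e)}\le\ell_{\beta(e)}$ for every $e$.
Initially, $P(\ell)$ contains the point with $x=0$ and all transfers equal to $-1$.

Consider Step~3.
Slightly increasing $x_e$ moves surplus along the arc $\alpha(e)\to\beta(e)$, and slightly decreasing it moves surplus along $\beta(e)\to\alpha(e)$.
For any $\alpha\in R$, we can therefore make $\sigma_\alpha$ positive without changing $t$ or leaving $P(\ell)$.
Raising $t_\alpha$ lowers no surplus other than $\sigma_\alpha$.
By optimality in Step~2, $t_\alpha$ is thus the right endpoint of its cell for every $\alpha\in R$.

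All tiers in $R$ have the same label, and $x$ vanishes on $\delta^+(R)\cup\delta^-(R)$.
If this label were $N$, then $t_\alpha=1$ and $h_{\alpha^-}(t)\le h_\alpha(t)$ for every $\alpha\in R$.
This would give $\sum_{\alpha\in R}\sigma_\alpha\le0$, although $\sigma\ge0$ and one of these surpluses is positive.
Hence, the new labels are at most $N$.
The current point lies in the new polytope, since each $t_\alpha$ with $\alpha\in R$ is the left endpoint of its new cell and used pairs keep equal labels.
Finally, if $\alpha(e)\in R$ and $\ell_{\alpha(e)}=\ell_{\beta(e)}$, then $\beta(e)\in R$, so the label inequalities persist.
Each execution of Step~3 increases $\sum_\alpha\ell_\alpha$, which gives the bound.
\end{proof}

\begin{corollary}\label{cor:exist}
A $\gamma$-equilibrium exists for every $\gamma\in[0,1]$.
The equilibrium transfer vectors have a least element $\tmin$.
\end{corollary}
\begin{proof}
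Apply Lemma~\ref{lem:auction} to grids whose largest cell length tends to zero.
The outputs $(x,t)$ are bounded, and every limit point satisfies \eqref{eq:leak} and, by \eqref{eq:labels}, also \eqref{eq:E1}.
The set of equilibria is compact, so one of them minimizes $\sum_\alpha t_\alpha$.
Its transfer vector is least by Lemma~\ref{lem:splice}~(ii).
\end{proof}

\subsection{Accuracy of a grid equilibrium}

The precision needed for exact rounding would make a uniform grid exponentially large.
The next lemma shows that an inaccurate output of the auction always uses a long cell close to an exact solution.

\begin{lemma}\label{lem:accuracy}
Let $\gamma\in(0,1]$ and $\varepsilon>0$.
Let $(x,t,\ell)$ be a $(G,\gamma)$-equilibrium and $(x',t')$ a $\gamma$-equilibrium.
Suppose that there is no tier $\alpha$ for which $C_{\ell_\alpha}$ has length greater than $\varepsilon$ and distance at most $m\varepsilon$ from $t'_\alpha$.
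Then, $\|t-t'\|_\infty\le m^2Q\varepsilon/\gamma$.
\end{lemma}
\begin{proof}
Put $d=t-t'$.
Since $d$ has $m$ coordinates, there is $\tau\in\{0,\varepsilon,\dots,m\varepsilon\}$ such that no $|d_\alpha|$ lies in $(\tau,\tau+\varepsilon]$.
Let $S=\{\alpha:d_\alpha>\tau\}$ and $S'=\{\alpha:d_\alpha<-\tau\}$.
We exclude four situations for a pair $e$, writing $\alpha=\alpha(e)$ and $\beta=\beta(e)$.
\begin{itemize}[itemsep=0.1em]
\item If $e\in\delta^+(S)$ and $x'_e>0$, then $t_\beta-\tau\le t'_\beta=t'_\alpha<t_\alpha-\tau-\varepsilon$.
\item If $e\in\delta^-(S)$ and $x_e>0$, then $t_\alpha-\tau\le t'_\alpha\le t'_\beta<t_\beta-\tau-\varepsilon$.
\item If $e\in\delta^+(S')$ and $x_e>0$, then $t_\alpha+\tau+\varepsilon<t'_\alpha\le t'_\beta\le t_\beta+\tau$.
\item If $e\in\delta^-(S')$ and $x'_e>0$, then $t_\beta+\tau+\varepsilon<t'_\beta=t'_\alpha\le t_\alpha+\tau$.
\end{itemize}
In each situation, \eqref{eq:labels} gives $\ell_\alpha=\ell_\beta$, because either $x_e>0$ or $t_\alpha>t_\beta$.
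The common cell contains the interval between $t_\alpha$ and $t_\beta$.
This interval is longer than $\varepsilon$ and lies within distance $\tau$ of $t'_\alpha$, contrary to the assumption.

The last two sums in \eqref{eq:cut} are therefore nonpositive for $S$.
By \eqref{eq:leak} and \eqref{eq:run}, we obtain $\gamma\sum_{\alpha\in S}d_\alpha\le mQ\tau$.
Applying \eqref{eq:cut} to $S'$ with $(x,t)$ and $(x',t')$ exchanged likewise gives $\gamma\sum_{\alpha\in S'}|d_\alpha|\le mQ\tau$.
All other tiers have $|d_\alpha|\le\tau$, and $\tau\le m\varepsilon$ yields the claim.
\end{proof}

\subsection{Refinement and exact rounding}

A \emph{pattern} prescribes, for variables $(y,s)$, one of the equations $y_e=0$ and $s_{\alpha(e)}=s_{\beta(e)}$ for each pair $e$, and one of the inequalities $s_\alpha\ge0$ and $s_\alpha\le0$ for each tier $\alpha$.
Its \emph{system} consists of these constraints together with
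\[
y\ge0,\qquad -1\le s_\alpha\le1,\qquad s_{\alpha(e)}\le s_{\beta(e)},\qquad z_\alpha(y,s)=0,
\]
where each $h_\alpha$ is replaced by the linear function that it equals on the prescribed half-line.
This is a linear system in $r=|I||J|+m$ variables, with integer data of absolute value at most $Q$.
Its solution set is bounded, and the union of these sets over all patterns is the set of equilibria.

Put $\Lambda=m(rQ)^r$.
Let $\gamma$, and then $\varepsilon=2^{-L}$, be the largest powers of two with
\[
4Q\gamma<\bigl((r+1)\Lambda\bigr)^{-(r+1)}\qquad\text{and}\qquad\varepsilon\le\frac{\gamma^2}{m^2Q}.
\]
The integer $L$ is polynomial in the input size.
The \emph{pattern of a vector $t$} prescribes $s_{\alpha(e)}=s_{\beta(e)}$ if $|t_{\alpha(e)}-t_{\beta(e)}|\le2\gamma$ and $y_e=0$ otherwise.
It prescribes $s_\alpha\ge0$ if $t_\alpha\ge0$ and $s_\alpha\le0$ otherwise.

\begin{lemma}\label{lem:round}
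Let $(x',t')$ be a $\gamma$-equilibrium, and let $\|t-t'\|_\infty\le\gamma$.
Then, the system of the pattern of $t$ has a solution with $s=\tmin$.
\end{lemma}
\begin{proof}
The value $\sum_\alpha\tmin_\alpha$ is attained at a vertex of the system of some pattern.
By Cramer's rule, it has a denominator of at most $(rQ)^r$.
Hence, the inequality $\sum_\alpha s_\alpha\le\sum_\alpha\tmin_\alpha$ can be written with integer data of absolute value at most $\Lambda$.
Append it to the system of the pattern of $t$.

The point $(x',t')$ satisfies the appended inequality by Lemma~\ref{lem:splice}~(i).
It satisfies every prescribed equation $y_e=0$, since $t'_{\alpha(e)}\ne t'_{\beta(e)}$ for these pairs.
It violates the other prescribed equations by at most $4\gamma$ and the sign constraints by at most $\gamma$.
Linearization changes each $h_\alpha(t')$ by at most $Q\gamma$, so the excess equations are violated by at most $2\gamma+2Q\gamma$.
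The remaining constraints hold, and thus no violation exceeds $4Q\gamma$.

Minimizing the largest violation is a linear program in $r+1$ variables with integer data bounded by $\Lambda$.
By Cramer's rule, its value is either zero or at least $((r+1)\Lambda)^{-(r+1)}$.
It is therefore zero.
A solution of the extended system is an equilibrium with $\sum_\alpha s_\alpha\le\sum_\alpha\tmin_\alpha$, and hence $s=\tmin$.
\end{proof}

\proc{Adaptive Refinement}{
\item Set $G=\{-1,0,1\}$.
\item Repeat the following round $m(m+2)L+1$ times.
Compute a $(G,\gamma)$-equilibrium $(x,t,\ell)$ by the grid auction.
If the system of the pattern of $t$ is feasible, record a solution $(y,s)$ minimizing $\sum_\alpha s_\alpha$.
Add to $G$ the midpoints of the cells $C_{\ell_\alpha}$, $\alpha\in\cT$.
\item Among the recorded solutions, take one with the smallest $\sum_\alpha s_\alpha$ and return its $y$.}

The procedure cannot tell which of the cells in use is close to an exact solution.
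It bisects all of them, and Lemma~\ref{lem:accuracy} ensures that one of these bisections is useful.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the analysis only, fix a $\gamma$-equilibrium $(x',t')$, which exists by Corollary~\ref{cor:exist}.
Every cell that ever occurs is a dyadic interval of length at most one.
Call such an interval \emph{critical} if it is longer than $\varepsilon$ and lies within distance $m\varepsilon$ of some coordinate of $t'$.
There are $L$ possible lengths, each at least $2\varepsilon$.
At most $m+2$ dyadic intervals of one such length meet a given window of length $2m\varepsilon$.
Thus, there are at most $m(m+2)L$ critical intervals.

A round in which the assumption of Lemma~\ref{lem:accuracy} fails bisects a critical interval, and no interval is bisected twice.
The assumption therefore holds in some round, where it gives $\|t-t'\|_\infty\le\gamma$.
Every solution of a pattern's system is an equilibrium.
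By Lemma~\ref{lem:round}, that round records a solution with $s=\tmin$, and Step~3 returns a matrix $y$ such that $(y,\tmin)$ is an equilibrium.

By Theorem~\ref{thm:aux}, $y$ is ex ante fair, and every ex ante fair random matching has equilibrium transfers $t\ge\tmin$.
Since $F_\alpha=1-t_\alpha^+$ on the workers' tiers, $y$ is worker-optimal.
Each round adds at most $m$ grid points and at most one bit of precision.
The procedure thus solves polynomially many linear programs of polynomial size.
The last claim of the theorem follows from Theorem~\ref{thm:aux} and Proposition~\ref{prop:jef}.
\end{proof}

\section{Further Properties}\label{sec:further}

We now describe the set of ex ante fair random matchings and then turn to cardinal utilities.

\subsection{Lattice structure}

The following extends Han's lattice theorem~\cite{Han} to ties on both sides.

\begin{corollary}\label{cor:lattice}
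The profiles $\bigl((F_i^x)_{i\in I},(-F_j^x)_{j\in J}\bigr)$ of the ex ante fair random matchings $x$ form a distributive lattice under $\vee$ and $\wedge$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:aux} and \eqref{eq:F}, each coordinate of the profile is a nonincreasing function of a single equilibrium transfer.
By Lemma~\ref{lem:splice}~(ii), the profiles therefore form a sublattice of a product of real lines.
\end{proof}

\subsection{Cardinal utilities}\label{sec:cardinal}

In the model of Tr\"obst and Vazirani~\cite{TV}, each side has $n$ agents with quota one, and $v$ has a utility $u_v(w)\ge0$ for each partner $w$.
Write $U_v(x)=\sum_wu_v(w)x_{vw}$.
A random matching is \emph{Pareto optimal} if no other one raises some $U_v$ without lowering another.
For $\kappa\ge1$, it is \emph{$\kappa$-JEF} if all $v,v'$ on the same side satisfy
\begin{equation}\label{eq:jef}
\sum_{w:\,u_w(v)\ge u_w(v')}u_v(w)x_{v'w}\le\kappa\,U_v(x).
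\end{equation}
Justified envy-freeness is the case $\kappa=1$.

\begin{corollary}\label{cor:two}
The random matching of Theorem~\ref{thm:main}, computed from the induced weak orders, is $1$-JEF.
If every $u_v$ takes at most two values, it is also Pareto optimal.
\end{corollary}
\begin{proof}
Each $u_v$ is a nonnegative combination of the indicator functions of its upper contour sets, so \eqref{eq:sdjef} implies \eqref{eq:jef} with $\kappa=1$.
If $u_v$ takes at most two values, then $U_v(y)\ge U_v(x)$ is equivalent to $F_v^y\ge F_v^x$.
Pareto optimality then coincides with ordinal efficiency.
\end{proof}

Beyond two values, the properties conflict even if stability is not required.
Our example resembles that of Pazner and Schmeidler~\cite{PS} for production economies: efficiency makes a popular agent serve others, and her compensation is envied.
The upper bound lets an agent's weight grow with her own price, as incomes do in the pseudo-markets of \cite{Man,EMZ}.

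\begin{theorem}\label{thm:cardinal}
For every $n\ge27$, there is a market with utilities in $\{0,1,3\}$ in which no Pareto-optimal random matching is $\sqrt{(n-3)/24}$-JEF.
In particular, none is justified envy-free.
On the other hand, every market has a Pareto-optimal random matching that is $(1+\sqrt{2n})$-JEF.
\end{theorem}
\begin{proof}
\textbf{Lower bound.}
Put $k=\lfloor n/2\rfloor-1$ and $\kappa=\sqrt{(n-3)/24}$, so that $\kappa\ge1$ and $12\kappa^2\le k$.
Each side has one \emph{star}, one \emph{prize}, $k$ \emph{fans}, and $n-k-2$ \emph{plain} agents.
A star values the opposite prize at $3$ and each opposite plain agent at $1$.
A fan values the opposite star and the opposite prize at $1$.
All other utilities are zero.
Prizes and plain agents are thus completely indifferent, and they always appear in the sum in \eqref{eq:jef}.
Denote the star and the prize by $s,g$ on the worker side and by $s',g'$ on the firm side.

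Let $x$ be $\kappa$-JEF.
Summing \eqref{eq:jef} for $v=s$ over all $n$ workers $v'$ gives $\kappa nU_s(x)\ge3+(n-k-2)>n/2$, so $U_s(x)>1/(2\kappa)$.
The fans on the worker side have total utility at most $2$, and one of them has utility at most $2/k$.
Her inequality \eqref{eq:jef} toward $s$ gives $x_{sg'}\le2\kappa/k$.
Hence, $3x_{sg'}\le1/(2\kappa)<U_s(x)$.
It follows that $x_{sd'}>0$ for some plain firm $d'$, and that $x_{fg'}>0$ for some worker $f\ne s$.
By symmetry, $x_{ds'}>0$ for some plain worker $d$, and $x_{gf'}>0$ for some firm $f'\ne s'$.

Let $\chi_{ij}$ be the unit matrix of the pair $(i,j)$.
For small $\eta>0$, consider
\[
y=x+2\eta(\chi_{dd'}-\chi_{sd'}-\chi_{ds'})
+\eta(\chi_{sg'}+\chi_{fs'}-\chi_{fg'})
+\eta(\chi_{gs'}+\chi_{sf'}-\chi_{gf'}).
\]
Row and column sums are unchanged and only positive entries decrease, so $y$ is a random matching.
Each star gains at least $3\eta-2\eta>0$.
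The agents $f$ and $f'$ exchange a prize for a star, which they value equally, while $d,d',g,g'$ have utility zero throughout.
Thus, $x$ is not Pareto optimal.

\medskip\noindent\textbf{Upper bound.}
Let $V$ be the set of agents whose utilities are not all zero, and assume $V\ne\emptyset$.
Put $\theta=1/(1+\sqrt{2n})$ and
\[
\Omega=\Bigl\{\omega\in\mathbb{R}^V:\ \omega_v\ge1\text{ for all }v,\ \ \sum_v\omega_v\le\frac{2n}{1-\theta}\Bigr\}.
\]
For $\omega\in\Omega$, maximize $\prod_{v\in V}U_v(x)^{\omega_v}$ over nonnegative matrices with row and column sums at most one.
The optimal utilities $U_v^\omega$ are positive and, by strict concavity of the logarithm, unique.
They are continuous in $\omega$ by the maximum theorem.
Since utilities are nonnegative, some maximizer is a random matching, and it is Pareto optimal.

Let $\lambda_v=\omega_v/U_v^\omega$ for $v\in V$ and $\lambda_v=0$ otherwise.
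By first-order optimality, every maximizer also maximizes $\sum_v\lambda_vU_v(x)$, with value $\sum_v\omega_v$.
Linear programming duality shows that the set $A(\omega)$ of vectors $a\in\mathbb{R}_+^{I\cup J}$ with
\[
a_i+a_j\ge\lambda_iu_i(j)+\lambda_ju_j(i)\ \text{ for all }(i,j),\qquad\sum_{v\in I\cup J}a_v=\sum_{v\in V}\omega_v
\]
is nonempty, and that the inequalities are tight on the support of every maximizer.
The correspondence $\omega\mapsto\{(1+\theta a_v)_{v\in V}:a\in A(\omega)\}$ maps $\Omega$ into itself and has nonempty convex values and a closed graph.
Kakutani's theorem gives $\omega\in\Omega$ and $a\in A(\omega)$ with $\omega_v=1+\theta a_v$ for all $v\in V$.
In particular, $\omega_v\le1+2n\theta/(1-\theta)=1/\theta$.

Let $x$ be a maximizing random matching for this $\omega$.
Inequality \eqref{eq:jef} is trivial for $v\notin V$, so fix $v\in V$ and $v'$ on the same side.
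If $x_{v'w}>0$ and $u_w(v)\ge u_w(v')$, then
\[
\lambda_vu_v(w)\le a_v+a_w-\lambda_wu_w(v')=a_v-a_{v'}+\lambda_{v'}u_{v'}(w)\le a_v+\lambda_{v'}u_{v'}(w).
\]
Multiply by $x_{v'w}$ and sum over these $w$.
Then, $\lambda_v$ times the left side of \eqref{eq:jef} is at most
\[
a_v+\lambda_{v'}U_{v'}(x)\le\frac{\omega_v-1}{\theta}+\frac1\theta=\frac{\lambda_vU_v(x)}{\theta}.
\]
Hence, $x$ is $(1+\sqrt{2n})$-JEF.
\end{proof}

\section{Concluding Remarks}

Ties on both sides do not force a choice among stability, fairness, and efficiency, provided that lotteries are compared by stochastic dominance.
With general cardinal utilities, Pareto optimality costs a factor $\Theta(\sqrt n)$ in justified envy.

The incentive guarantee of Kawase and Sato~\cite{KaSa} cannot be retained.
With indifferent firms, strict worker preferences, and at least four agents per side, no strategy-proof rule is ordinally efficient and treats equals equally~\cite{BM01}.

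Two computational questions remain.
Our algorithm relies on general linear programming, and a combinatorial one would be preferable.
Moreover, the upper bound in Theorem~\ref{thm:cardinal} uses a fixed point, and we do not know whether an $O(\sqrt n)$-JEF and Pareto-optimal lottery can be found in polynomial time.

\end{document}
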